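\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\newcommand{\U}{\mathrm U}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\hV}{\widehat V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Roman{fact}}
\theoremstyle{definition}
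\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Symmetry breaking for non-spherical principal series\\ of rank one groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the dimension of the space of symmetry breaking operators between arbitrary principal series of $\U(1,n+1)$ and $\U(1,n)$, for all inducing data. It is given by interlacing conditions and is at most three. Frahm--Weiske had treated the spherical principal series. For all rank one pairs that they consider, including the quaternionic and octonionic ones, we show that the multiplicity between arbitrary principal series takes its generic value outside the lattice $\Z^2$, and we prove Kobayashi's automatic continuity conjecture.
\end{abstract}

\section*{Introduction}

The restriction of a representation $\pi$ of a real reductive group $G$ to a reductive subgroup $G'$ is seldom a direct sum of irreducibles. In place of a decomposition one studies the numbers
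$$[\pi:\tau]=\dim\Hom_{G'}(\pi|_{G'},\tau),$$
which count the continuous \emph{symmetry breaking operators} into representations $\tau$ of $G'$. Principal series are the basic case, since every irreducible $\pi$ is a quotient of one and every irreducible $\tau$ embeds into one.

Throughout, $(G,G')$ is a strongly spherical pair
$$(\U(1,n+1;\F),\ \U(1,m+1;\F)\times F),\qquad \F=\C,\mathbb H,\mathbb O,\quad 0\le m<n,$$
with $F<\U(n-m;\F)$ closed and connected. For $\F=\mathbb O$ this means $(F_{4(-20)},\mathrm{Spin}(1,8))$. Let $P=MAN$ and $P'=M'AN'$ be compatible minimal parabolic subgroups. We write $\pi_{\xi,\lambda}$ and $\tau_{\eta,\nu}$ for the principal series obtained by normalized induction from $\xi\in\widehat M$, $\eta\in\widehat{M'}$ and $\lambda,\nu\in\C$. As in \cite{FW}, the positive restricted roots of $G$ are $1$ and $2$, and $q=\dim_{\mathbb R}\F-1$.

\begin{fact}[{\cite[Theorem A]{FW}}]\label{fact:FW}
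If $\xi$ and $\eta$ are trivial, then $[\pi_{\xi,\lambda}:\tau_{\eta,\nu}]=1$ outside an explicit discrete set. For $(\U(1,n+1),\U(1,n))$ the multiplicity on this set is $2$ if $n\ge2$, and $2$ or $3$ if $n=1$.
\end{fact}

Our aim is to remove the hypothesis on $\xi$ and $\eta$.

\subsection*{Multiplicities}

Let $(G,G')=(\U(1,n+1),\U(1,n))$. We label an irreducible representation of $\U(k)$ by its infinitesimal character, a strictly decreasing sequence of $k$ elements of $\Z+\frac{k-1}2$. For multisets $\beta$ and $\alpha$ of sizes $k-1$ and $k$, listed in decreasing order, we write
$$\beta\prec\alpha\quad\text{if}\quad\alpha_1>\beta_1>\alpha_2>\dots>\beta_{k-1}>\alpha_k.$$
By Weyl's rule these are the $\beta$ occurring in $\alpha|_{\U(k-1)}$.

We have $MA=\C^\times\times\U(n)$, where $w\in\C^\times$ is the scalar by which $P$ acts on the isotropic line that it fixes. The principal series of $G$ and $G'$ are
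$$\pi(a,\xi,b)=\Ind_P^G(w^b\bar w^{-a}\otimes\xi),\qquad\tau(c,\eta,d)=\Ind_{P'}^{G'}(w^d\bar w^{-c}\otimes\eta),$$
with $\xi\in\widehat{\U(n)}$, $\eta\in\widehat{\U(n-1)}$ and $a+b,\,c+d\in\Z$. Here $\lambda=b-a$ and $\nu=d-c$. The infinitesimal characters are the multisets
$$\Lambda=\xi\cup\{a,b\},\qquad\chi=\eta\cup\{c,d\}.$$
Put $\delta=1$ if $\eta\prec\xi$ and $\delta=0$ otherwise.

\begin{theoremalph}[Multiplicities]\label{thm:A}
For all $n\ge1$ and all parameters,
$$[\pi(a,\xi,b):\tau(c,\eta,d)]=\delta+e,$$
where $e=0$ unless
$$a,b\in\Z+\tfrac{n+1}2,\qquad c,d\in\Z+\tfrac n2,\qquad c<a,\qquad d>b.$$
Under these conditions $e$ is as follows.
\begin{enumerate}
\item[(i)] Suppose $\chi\not\prec\Lambda$. Then $e=1$ if one of the following holds, and $e=0$ otherwise:
\begin{enumerate}
\item[$(\mathrm C_a)$] $\eta\cup\{c\}\prec\xi\cup\{a\}$, and $c$ is the first or second entry of $\eta\cup\{c\}$ below $a$;
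\item[$(\mathrm C_b)$] $\eta\cup\{d\}\prec\xi\cup\{b\}$, and $d$ is the first or second entry of $\eta\cup\{d\}$ above $b$.
\end{enumerate}
\item[(ii)] Suppose $\chi\prec\Lambda$. Let $u$, $v$, $s$ be the numbers of entries of $\chi$ in $[c,a)$, $(b,d]$, $(b,a)$, with $s=0$ if $a<b$. Then
$$e=\begin{cases}
2&\text{for $s\in\{1,2\}$ and $(u,v)=(2,2)$,}\\
1&\text{for $s\in\{1,2,3\}$, $u,v\le3$ and $(u,v)\ne(2,2),(3,3)$,}\\
1&\text{for $s\notin\{1,2,3\}$ and $u,v\le2$,}\\
0&\text{otherwise.}
\end{cases}$$
\end{enumerate}
In particular the multiplicity is at most $3$, and the value $3$ occurs for every $n$.
\end{theoremalph}

For spherical representations the exceptional points all fall under (ii) with $s=n+1$ and $u=v\in\{1,n+1\}$, and we recover Fact~\ref{fact:FW} for this pair. Multiplicity three is thus not a peculiarity of $\U(1,1)$. The theorem also lists all parameters with $\delta=0$ that admit a non-zero operator. In Corollary~\ref{cor:codim} we deduce the multiplicities between spherical $\pi$ and arbitrary $\tau$ for all pairs with $\F=\C$.

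\subsection*{The other pairs of rank one}

For every pair as above, the open $G'$-orbit in $G/P$ is $G'/H$ with $H$ compact. Each $\xi\in\widehat M$ defines a representation of $H$, and we put $M''=H\cap M'$ (see Section~\ref{sec:orbits}).

\begin{theoremalph}[Generic multiplicities]\label{thm:B}
Assume that $\lambda\notin\Z$, or that $\xi$ is trivial and $\lambda\notin-\rho+q-1-2\N$. Then
$$[\pi_{\xi,\lambda}:E]=\dim\Hom_H(\xi,E)$$
for every Casselman--Wallach representation $E$ of $G'$. Moreover, for all $\xi$ and $\eta$,
$$[\pi_{\xi,\lambda}:\tau_{\eta,\nu}]=\dim\Hom_{M''}(\xi,\eta)\qquad\text{whenever }(\lambda,\nu)\notin\Z^2.$$
\end{theoremalph}

\begin{theoremalph}[Automatic continuity]\label{thm:C}
Let $\pi$ be a quotient of a principal series of $G$, for instance an irreducible Casselman--Wallach representation. Let $E$ be a Casselman--Wallach representation of $G'$. Then every $(\g',K')$-homomorphism between the underlying Harish-Chandra modules extends to a continuous operator $\pi\to E$.
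\end{theoremalph}

We do not obtain a complete formula for every pair. For $\F=\mathbb H,\mathbb O$, and for $\F=\C$ with $m<n-1$ and $\dim\xi>1$, the integral points not covered by Theorem~\ref{thm:B} or by \cite{FW} remain open. We also give no formulas for distribution kernels.

\subsection*{Relation to previous work}

For the orthogonal groups of rank one, Kobayashi--Speh classified the operators between spherical principal series \cite{KS15} and between differential forms \cite{KS18}. P\'erez-Vald\'es \cite{PV} treated further bundles for $(\mathrm{SO}_0(4,1),\mathrm{SO}_0(3,1))$. The spherical case for $\F=\C,\mathbb H,\mathbb O$ is due to Frahm--Weiske \cite{FW}, and for $(\U(1,n+1),\U(1,n))$ with $n\ge2$ also to Frahm--{\O}rsted \cite{FO}. For arbitrary $\xi$ and $\eta$ and this pair, Frahm \cite{Fr} proved that the multiplicity is at least $\delta$, with equality for generic parameters, and left the remaining parameters open.

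Kobayashi--Speh \cite{KS25} and Kobayashi \cite{Ko26} showed that multiplicities are stable under translations that do not cross the ``fences'' of an interlacing pattern. Lemma~\ref{lem:shift} is an elementary instance of this idea. Our work consists mainly in finding what happens when a fence is crossed.

Automatic continuity was conjectured in \cite[Remark 10.2(4)]{Ko14}. It was verified in \cite{FO} for subquotients of spherical principal series of the orthogonal and unitary pairs of codimension one.

\subsection*{Methods of proof}

We study the Harish-Chandra module of $\pi$ as a $\g'$-module, completed at the infinitesimal character of $\tau$. Part~I shows that the sections vanishing to high order on the closed orbit then form a projective module. The quotient is built from principal series of $G'$, by the filtration by normal derivatives going back to Bruhat (see also \cite{OV}). Projectivity of restrictions is a familiar theme for $p$-adic groups \cite{Ch,Pr}.

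In Part~II we combine two moves: multiplication by the coordinate fixed by $G'$, and the exchange of $a$ and $b$. They show that in most cases the whole completed module is projective, and they identify the others. Extension questions are decided by looking for poles of a one-parameter family, as in \cite{KS15,FW}.

\subsection*{Notation}

We put $\N=\{0,1,\dots\}$. A Casselman--Wallach representation of $G'$ and its Harish-Chandra module are denoted by the same letter, and $\Hom$ without subscript refers to $(\g',K')$-modules. We use the Casselman--Wallach theorem \cite[Chapter 11]{Wa} freely.

\part{Restriction of principal series}

\section{Preliminaries}

\subsection{Orbits}\label{sec:orbits}

Let $\g=\mathfrak k\oplus\s$ and $\g'=\mathfrak k'\oplus\s'$ be compatible Cartan decompositions, and write $\s=\s'\oplus\s''$ orthogonally. Let $S,S',S''$ be the unit spheres of $\s,\s',\s''$, so that $S=G/P$ and $S'=G'/P'$. By \cite[Section 2]{FW}, $M'$ is transitive on $S''$ and $S\setminus S'$ is one $G'$-orbit. Hence $K'$ is transitive on $S'\times S''$.

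Fix $x_0\in S''$. Its stabilizer $H\subset G'$ fixes the foot of the perpendicular from $x_0$ to $G'/K'$, so $H\subset K'$. The fibre of $K\times_M\xi$ over $x_0$ is an $H$-module, again called $\xi$. Its restriction to $M''=H\cap M'$ is $\xi|_{M''}$, because $M''$ fixes the great circle through $x_0$ and the base point. As $H$ is transitive on $S'$,
\begin{equation}\label{eq:frob}
\Hom_H(\xi,\tau_{\eta,\nu})\cong\Hom_{M''}(\xi,\eta).
\end{equation}
It follows that $\Hom_H(\xi,E)$ is finite-dimensional for every $E$ of finite length.

\subsection{Modules of finite type}

Let $Z$ be the center of $U(\g')$ and $\Omega\in Z$ the Casimir element. For a $(\g',K')$-module $Y$ put $Y_\beta=\Hom_{K'}(\beta,Y)$. We say that $Y$ is \emph{of finite type} if each $Y_\beta$ is finitely generated over $\C[\Omega]$. Ranks and torsion refer to this ring.

Fix an infinitesimal character $\chi$ with kernel $\m\subset Z$, and put $t=\Omega-\chi(\Omega)$. For $Y$ of finite type let $\widehat Y=Y\otimes_Z\widehat Z_\m$. This functor is exact, and each $\widehat Y_\beta$ is finitely generated over $\C[[t]]$. If $E$ has generalized infinitesimal character $\chi$, then $\Hom(Y,E)=\Hom(\widehat Y,E)$.

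For a locally finite $K'$-module $\gamma$ define the projective modules
$$\cP(\gamma)=U(\g')\otimes_{U(\mathfrak k')}\gamma,\qquad\cQ(\xi)=\cP(\Ind_H^{K'}\xi).$$
They are free over $\C[\Omega]$, and $\cP(\gamma)/t\cP(\gamma)\cong\gamma\otimes\C[S']$ as $K'$-modules. Thus
$$\Hom(\cQ(\xi),E)=\Hom_H(\xi,E),\qquad\rk\cQ(\xi)_\beta=\dim\Hom_{M''}(\beta,\xi).$$
We shall twice use the following consequence of projectivity and Nakayama's lemma.
\begin{enumerate}
\item[$(*)$] If $t$ is injective on a module $Y$ of finite type and $Y/tY\cong\cQ(\xi)/t\cQ(\xi)$, then the $t$-adic completions of $Y$ and $\cQ(\xi)$ are isomorphic. The same holds for $\widehat Y$ and $\widehat\cQ(\xi)$.
\end{enumerate}

\begin{lemma}\label{lem:rank}
For $K'$-types $\gamma$ and $\beta$, the rank of $\widehat\cP(\gamma)_\beta$ is $\sum_\eta[\gamma:\eta][\beta:\eta]$. Here $[\gamma:\eta]$ is the multiplicity of $\eta$ in $\gamma|_{M'}$, and the sum is over those $\eta$ for which some $\tau_{\eta,\nu}$ has infinitesimal character $\chi$.
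\end{lemma}

\begin{proof}
The infinitesimal character of $\tau_{\eta,\nu}$ is even in $\nu$, so it is given by a homomorphism $h_\eta:Z\to\C[\Omega]$. For generic $\omega$, the $\tau_{\eta,\nu}$ with $\eta\subset\gamma$ and Casimir eigenvalue $\omega$ are irreducible, and inequivalent for different $\eta$. So $\cP(\gamma)/(\Omega-\omega)$ maps onto $\bigoplus_\eta\tau_{\eta,\nu}^{[\gamma:\eta]}$, and bijectively by a count of $K'$-types. Hence, over $\C(\Omega)$, the module $\cP(\gamma)_\beta$ is a sum of spaces of dimension $[\gamma:\eta][\beta:\eta]$ on which $Z$ acts by $h_\eta$. Now complete at $\m$.
\end{proof}

\begin{lemma}\label{lem:finite}
Every Harish-Chandra module $V$ of $G$ is of finite type. Its torsion is a $(\g,K)$-submodule with finite $K'$-multiplicities.
\end{lemma}

\begin{proof}
For a good filtration, $\gr V$ is finitely generated over $S(\s)$. So $(\gr V)_\beta$ is finitely generated over $S(\s)^{K'}=\C[|x'|^2,|x''|^2]$. The symbol $|x'|^2+|x''|^2$ of the Casimir element of $G$ acts nilpotently, and $|x'|^2$ is the symbol of $\Omega$. This gives the first claim.

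The second follows by Kobayashi's argument \cite[Lemma 1.5]{Ko98}. A torsion vector generates a $(\g',K')$-module $Y$ of finite length, and $\g\otimes Y$ has finite length too.
\end{proof}

Let $V_{\xi,\lambda}$ be the Harish-Chandra module of $\pi_{\xi,\lambda}$.

\begin{prop}\label{prop:sph}
If $\lambda\notin-\rho+q-1-2\N$, then $V_{\mathbf 1,\lambda}\cong\cQ(\mathbf 1)$ as a $(\g',K')$-module.
\end{prop}

\begin{proof}
For these $\lambda$ the spherical vector is cyclic \cite{JW,Jo}. Thus $V_{\mathbf1,\lambda}$ is a quotient of the module $Y$ obtained from $U(\g)\otimes_{U(\mathfrak k)}\C$ by fixing the Casimir eigenvalue. Both have the $K$-types of $\C[S]$, so they are equal. Now
$$\gr Y=S(\s)/(|x|^2)=S(\s')\otimes\mathcal H(\s''),$$
and the harmonic polynomials $\mathcal H(\s'')$ form the $K'$-module $\Ind_H^{K'}\mathbf1$. So the map $\cQ(\mathbf1)\to Y$ defined by symmetrizing $\mathcal H(\s'')$ is bijective.
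\end{proof}

\section{The open orbit and the boundary terms}

Write $\pi=\pi_{\xi,\lambda}$ and $V=V_{\xi,\lambda}$. Then $V$ is the $\C[S]$-module of regular sections of $K\times_M\xi$. Let $I\subset\C[S]$ be the ideal of $S'$ and put $V^N=I^NV$. Let $\pi^N\subset\pi$ consist of the smooth sections vanishing to order $N$ on $S'$. Taking normal derivatives identifies $V^N/V^{N+1}$ with the Harish-Chandra module of
$$\pi^N/\pi^{N+1}\cong\bigoplus_{\eta\subset\xi\otimes S^N(\s''_\C)}\tau_{\eta,\,\lambda+\rho-\rho'+N}.$$
We call these summands the \emph{boundary terms}. The real parts of their Casimir eigenvalues tend to $+\infty$ with $N$.

\begin{prop}\label{prop:deep}
Let $N$ be so large that $t$ is invertible on all boundary terms of order at least $N$.
\begin{enumerate}
\item[(i)] $\widehat{V^N}\cong\widehat\cQ(\xi)$. In particular $\hV\cong\widehat\cQ(\xi)$ if no boundary term has infinitesimal character $\chi$.
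\item[(ii)] If $E$ has finite length and $t$ is nilpotent on $E$, then every homomorphism $V^N\to E$ extends to a continuous $G'$-map $\pi^N\to E$.
\end{enumerate}
\end{prop}

\begin{proof}
A vector of $V^N$ killed by $t$ lies in every $V^k$, so it vanishes by analyticity. Hence $t$ is injective on $V^N$, and $\dim(V^N/tV^N)_\beta=\rk V_\beta$.

\emph{Step 1: integrals.} Let $E$ be as in (ii), let $\psi\in\Hom_H(\xi,E)$, and choose $k_0\in K$ with $k_0P=x_0$. Put
$$\phi_\psi(f)=\int_{G'}g\cdot\psi(f(gk_0))\,dg.$$
Operator norms in a Banach globalization of $E$ grow at most exponentially. For $f\in\pi^{N'}$, the function $f(gk_0)$ decays at an exponential rate that tends to infinity with $N'$. So for large $N'$ the integral defines a continuous $G'$-map from $\pi^{N'}$ to the smooth vectors $E$.

Some polynomial in $\Omega$ maps $\pi^N$ into $\pi^{N'}$ and is the identity on $E$. Therefore $\phi_\psi$ extends uniquely to $\pi^N$. The construction is linear in $\psi$ and natural in $E$.

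Suppose that $\phi_\psi$ vanishes on $V^N$. By density it vanishes on $|x''|^{2N'}\pi$, and so on all sections with compact support in $G'/H$. Hence $\psi=0$.

\emph{Step 2: a lower bound for the ranks.} The module $\cQ(\xi)/t\cQ(\xi)$ is a direct sum of modules of finite length, and each $K'$-type occurs in only finitely many of them. Let $E$ be a finite partial sum, and let $\psi$ correspond to the projection $\cQ(\xi)\to E$. By Step 1 and naturality, $\psi$ becomes zero in $E/\phi_\psi(V^N)$. So $\phi_\psi(V^N)=E$. Together these maps give a surjection
\begin{equation}\label{eq:surj}
V^N/tV^N\longrightarrow\cQ(\xi)/t\cQ(\xi).
\end{equation}
Thus $\rk V_\beta\ge\rk\cQ(\xi)_\beta$ for all $\xi$ and $\lambda$.

\emph{Step 3: equality.} Choose a finite-dimensional $G$-module $W$ containing $\xi$. For suitable $\lambda'$, the module $V_{\mathbf1,\lambda'}\otimes W$ has a filtration with quotients $V_{\xi_r,\lambda_r}$, where $\bigoplus\xi_r=W|_M$ and one of the quotients is $V$. The modules $V_{\mathbf1,\pm\lambda'}$ have the same composition factors, and Proposition~\ref{prop:sph} applies to one of them. So $V_{\mathbf1,\lambda'}\otimes W$ has the same ranks as
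$$\cQ(\mathbf1)\otimes W\cong\bigoplus_r\cQ(\xi_r).$$
Hence equality holds in Step 2 for every $r$, and \eqref{eq:surj} is bijective.

Now $(*)$ gives (i). It also gives $\dim\Hom(V^N,E)=\dim\Hom_H(\xi,E)$. So every homomorphism is of the form $\phi_\psi$, which proves (ii).
\end{proof}

In particular $V$ is not a torsion module. By Lemma~\ref{lem:finite}, an irreducible $V$ is therefore torsion-free.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\phi:V\to E$ be a homomorphism. We may assume that $t$ is nilpotent on $E$. Let $\phi^N:\pi^N\to E$ be the continuous extension of $\phi|_{V^N}$, and form
$$E'=(E\oplus\pi)/\{(\phi^N(f),-f):f\in\pi^N\}.$$
This is an extension of $\pi/\pi^N$ by $E$, so it is a Casselman--Wallach representation. Its $K'$-finite vectors are represented by pairs $(y,f)$ with $y$ being $K'$-finite and $f\in V$. The map $(y,f)\mapsto y+\phi(f)$ is a well-defined homomorphism of Harish-Chandra modules, hence continuous. Its composition with $\pi\to E'$ extends $\phi$.

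If $\phi$ vanishes on a $(\g,K)$-submodule, the extension vanishes on its closure. This covers quotients of $\pi$.
\end{proof}

\begin{lemma}\label{lem:single}
Suppose that $V$ is irreducible. Suppose that $\chi$ is the infinitesimal character of an irreducible $\tau=\tau_{\eta,\nu}$, and of no $\tau_{\eta',\nu'}$ with $\eta'\ne\eta$. Then $\hV\cong\widehat\cQ(\xi)$.
\end{lemma}

\begin{proof}
By the subrepresentation theorem, $\tau$ is the only irreducible module with infinitesimal character $\chi$. Let $\gamma$ be one of its $K'$-types. The module $\widehat\cP(\gamma)/t$ maps onto $\tau^{[\gamma:\eta]}$, and bijectively by Lemma~\ref{lem:rank}. Both $\hV/t$ and $\widehat\cQ(\xi)/t$ are generated by their $\gamma$-components, so they are multiples of $\tau$. They are isomorphic, because $\hV$ and $\widehat\cQ(\xi)$ are torsion-free with equal ranks. Apply $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
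By Theorem~\ref{thm:C} we may work with Harish-Chandra modules. The spherical case is then Proposition~\ref{prop:sph}.

In standard coordinates, the infinitesimal character of $\tau_{\eta,\nu}$ has two entries in $\pm\frac\nu2+\frac12\Z$ (one for $\F=\mathbb O$), and its other entries lie in $\frac12\Z$. If $\nu\notin\Z$, it therefore determines $\eta$, and it differs from that of every $\tau_{\eta',\nu'}$ with $\nu'\in\Z$. Moreover, a principal series is irreducible if its infinitesimal character is non-integral on every root that does not vanish on $\mathfrak a$ \cite[Theorem 1.1]{SV}. This applies to $\tau_{\eta,\nu}$ for $\nu\notin\Z$, and likewise to $\pi_{\xi,\lambda}$ for $\lambda\notin\Z$.

All boundary terms have $\nu\in\lambda+\Z$. If $\lambda\notin\Z$, then Proposition~\ref{prop:deep} or Lemma~\ref{lem:single} gives $\hV\cong\widehat\cQ(\xi)$ for every $\chi$. If $\lambda\in\Z$ and $\nu\notin\Z$, then no boundary term has the infinitesimal character of $\tau_{\eta,\nu}$. Conclude with \eqref{eq:frob}.
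\end{proof}

\part{The pair $(\U(1,n+1),\U(1,n))$}

\section{Shifting the parameters}

\subsection{$K$-types}

We have $K=\U(1)\times\U(n+1)$ and $K'=\U(1)\times\U(n)$. Once the central character is fixed, it determines the action of the factor $\U(1)$, which we omit. Let $V(a,\xi,b)$ be the Harish-Chandra module of $\pi(a,\xi,b)$. We use the following description for both $G$ and $G'$.

\begin{fact}[{\cite{Kr}, see also \cite{LL}}]\label{fact:K}
The $K$-types of $V(a,\xi,b)$ are the $\alpha\succ\xi$, each with multiplicity one. The summands $\s^\pm$ of $\s_\C$ map $\alpha$ into the sum of the $K$-types $\alpha\pm\epsilon_r$. If $\alpha+\epsilon_r$ is a $K$-type, the transition to it vanishes exactly when $\alpha_r+\frac12=a$. If $\alpha-\epsilon_r$ is a $K$-type, the transition to it vanishes exactly when $\alpha_r-\frac12=b$. An irreducible $(\g,K)$-module is determined by its infinitesimal character and any one of its $K$-types.
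\end{fact}

In particular, if $a,b\in\xi$ or $a\notin\Z+\frac{n+1}2$, then
\begin{equation}\label{eq:swap}
V(a,\xi,b)\ \text{is irreducible and isomorphic to}\ V(b,\xi,a).
\end{equation}
A composition factor has finite $K'$-multiplicities if and only if $\alpha_1$ is bounded above or $\alpha_{n+1}$ is bounded below on it. Indeed, a $K'$-type fixes $\sum\alpha_r$, and $\alpha_2,\dots,\alpha_n$ are bounded. We call such factors \emph{small}. By Lemma~\ref{lem:finite}, the torsion of $V(a,\xi,b)$ consists of small factors.

Complex conjugation of matrices replaces $(a,\xi,b;c,\eta,d)$ by $(-b,-\xi,-a;-d,-\eta,-c)$. The words ``by symmetry'' refer to this involution, which exchanges $(\mathrm C_a)$ and $(\mathrm C_b)$.

\subsection{Boundary terms}

Fix $\tau=\tau(c,\eta,d)$ and complete at its infinitesimal character $\chi$. Here $H=\U(n)$, so
$$R(\xi):=\widehat\cQ(\xi)=\widehat\cP(\xi),\qquad\dim\Hom(R(\xi),\tau)=\delta.$$
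By Theorem~\ref{thm:C} we have to compute $e=\dim\Hom(\hV,\tau)-\delta$.

Realize sections as homogeneous functions on the null cone, and let $z$ be the linear coordinate fixed by $G'$. Then $I=(z,\bar z)$ and $\gr_IV=(V/IV)[z,\bar z]$. The monomial $\bar z^rz^{r'}$ contributes the boundary terms
$$\tau(a-\tfrac12-r,\ \eta',\ b+\tfrac12+r'),\qquad\eta'\prec\xi.$$
Let $\cB(a,b)$ be the set of boundary terms with infinitesimal character $\chi$.

\begin{lemma}\label{lem:shift}
For $r,r'\in\N$, multiplication by $\bar z^rz^{r'}$ embeds $\hV(a-r,\xi,b+r')$ into $\hV(a,\xi,b)$. The cokernel has a finite filtration whose quotients are the members of $\cB(a,b)\setminus\cB(a-r,b+r')$. Hence, under integral shifts of $a$ and $b$, the module $\hV$ depends only on $\cB(a,b)$.
\end{lemma}

\begin{proof}
The map is an injective $\g'$-homomorphism, and on $\gr_I$ it is multiplication by the same monomial. Fixing the central character of $G'$ fixes the weight for the rotations of $z$. The $\C[S]$-module $V$ is generated by finitely many weight vectors. So the part of $I^NV$ of a given weight is divisible by $\bar z^rz^{r'}$ once $N$ is large. This gives the filtration.

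For the last claim, compare two pairs $(a,b)$ through the pair formed by the smaller $a$ and the larger $b$. Its set $\cB$ is the intersection of the other two.
\end{proof}

If $\cB(a,b)=\emptyset$, then $\hV\cong R(\xi)$ and $e=0$. If $\cB(a,b)\neq\emptyset$ and $a\notin\Z+\frac{n+1}2$, then two entries of $\chi$ lie outside $\Z+\frac n2$. In that case Fact~\ref{fact:K} and Lemma~\ref{lem:single} give the same conclusion. So from now on we assume
$$a,b\in\Z+\tfrac{n+1}2,\qquad\chi=(\chi_1\ge\dots\ge\chi_{n+1})\subset\Z+\tfrac n2.$$
We may also assume that some $\eta'\subset\chi$ satisfies $\eta'\prec\xi$. Otherwise $\cB=\emptyset$, and none of $(\mathrm C_a)$, $(\mathrm C_b)$, $\chi\prec\Lambda$ holds.

\subsection{Gaps and holes}

For $0\le r\le n+1$ call the interval $(\chi_{r+1},\chi_r)$ the \emph{gap} $r$, where $\chi_0=\infty$ and $\chi_{n+2}=-\infty$. A gap may be empty. The entries of $\xi$ lie in $n$ different gaps. We call the other two gaps $h<h'$ the \emph{holes} of $\xi$.

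Let $a$ lie in gap $i$ and $b$ in gap $j$, and write $\hV(i,j)$ and $\cB(i,j)$ accordingly. For distinct $k,l\in\{1,\dots,n+1\}$ put
$$\tau(k,l)=\tau(\chi_k,\ \chi\setminus\{\chi_k,\chi_l\},\ \chi_l).$$
Then $\cB(i,j)$ consists of the $\tau(k,l)$ with $k>i$ and $l\le j$ for which one of $k,l$ lies in $\{h,h+1\}$ and the other in $\{h',h'+1\}$. Consider the conditions
$$\text{(I)}\quad j>h'\ \text{ or }\ \min(i,j)>h,\qquad\qquad\text{(II)}\quad i<h\ \text{ or }\ \max(i,j)<h',$$
which are exchanged by the symmetry. From the description of $\cB$ we read off:
\begin{itemize}
\item under (I), $\cB(i,j)=\cB(i,n+1)$;
\item under (II), $\cB(i,j)=\cB(0,j)$;
\item if neither holds, then $\cB(i,j)=\emptyset$ or $\{i,j\}=\{h,h'\}$.
\end{itemize}
The condition $\{i,j\}=\{h,h'\}$ is equivalent to $\chi\prec\Lambda$.

\section{Multiplicities in the non-interlacing case}

In this section we prove Theorem~\ref{thm:A}(i), using two lemmas.

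\begin{lemma}\label{lem:proj}
If $h<i<h'$ and $j>h$, then $\hV(i,j)\cong R(\xi)$.
\end{lemma}

\begin{proof}
By (I), $\cB(i,j)$ is the same for all $j>h$. Let $y$ be the entry of $\xi$ in gap $i$.

If $h'\le n$, take $(a,b)=(y,\xi_n)$. After the exchange \eqref{eq:swap} the first parameter lies below all entries of $\chi$, so no boundary term is left.

If $h\ge1$, then $\cB(i,j)=\cB(i,i)=\cB(0,i)$ by (II). Take $(a,b)=(\xi_1,y)$ and exchange again.

If $(h,h')=(0,n+1)$, take $a=b=y$. Then $V$ is irreducible, hence torsion-free, and $\hV/R(\xi)=\tau(n+1,1)$. By Lemma~\ref{lem:rank}, $R(\xi)_\beta$ has rank one if $\beta$ occurs in $\tau(n+1,1)$, and is zero otherwise. So $t\hV=R(\xi)$, and $t$ is the required isomorphism.
\end{proof}

We write $\langle\beta\rangle$ for the submodule generated by the $\beta$-isotypic component.

\begin{lemma}\label{lem:split}
Assume $h'\le n$, $b=\xi_n$ and $\xi_r<a<\xi_{r-1}$ with $1\le r\le n$, where $\xi_0=\infty$. Let $\xi'$ arise from $\xi$ by replacing the entry $\xi_r$ with $a$. For $r<n$, let $\xi''$ arise from $\xi'$ by replacing the entry $\xi_{r+1}$ with $\xi_r$. Then
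$$\hV\cong R(\xi)/\langle\xi'\rangle\ \oplus\ R(\xi')/\langle\xi''\rangle,$$
where $\langle\xi''\rangle=0$ if $r=n$. Moreover $e=1$ if $(\mathrm C_a)$ holds, and $e=0$ otherwise.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:K}, $V$ has an irreducible submodule $V^<$ given by $\alpha_r<a$, with irreducible quotient $V^>$. The modules
$$\Sigma_0=V(\xi_n,\xi,a),\qquad\Sigma_1=V(\xi_n,\xi',\xi_r),\qquad\Sigma_2=V(\xi_n,\xi'',\xi_{r+1})$$
have the same infinitesimal character as $V$. Comparing $K$-types gives exact sequences
$$0\to V^>\to\Sigma_0\to V^<\to0,\qquad0\to Y\to\Sigma_1\to V^>\to0,$$
where $Y$ is given by $\alpha_{r+1}>\xi_r$. For $r<n$, the module $Y$ is a quotient of $\Sigma_2$.

Since $\xi_n<\chi_{n+1}$, no $\Sigma$ has a boundary term at $\chi$. Their completions are therefore $R(\xi)$, $R(\xi')$ and $R(\xi'')$. For $r=n$ the module $Y$ is small and $R(\xi')$ is torsion-free, so $\widehat Y=0$.

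It follows that the kernel of $R(\xi)\to\widehat{V^<}$ is generated by vectors of type $\xi'$. The $K'$-types of $V^<$ satisfy $\beta_r<a$, so $\xi'$ is not among them. Hence $\widehat{V^<}=R(\xi)/\langle\xi'\rangle$. All $K'$-types of $V$ satisfy $\beta_{r+1}<\xi_r$, so $\xi''$ does not occur in $V$. Hence $\widehat{V^>}=R(\xi')/\langle\xi''\rangle$. For the same reason, any lift $R(\xi')\to\hV$ factors through $\widehat{V^>}$ and splits the extension.

The space $\Hom(R(\xi)/\langle\xi'\rangle,\tau)$ is one-dimensional if $\tau$ contains $\xi$ and this $K'$-type does not generate $\xi'$. It is zero otherwise. If $\tau$ contains both, then $\xi$ generates $\xi'$ unless $\xi_r<c<a$. In the same way, $\xi'$ generates $\xi''$ unless $\xi_{r+1}<c<\xi_r$.

So $e=0$ if $\eta\not\prec\xi'$. If $\eta\prec\xi'$, there are two cases.
\begin{itemize}
\item If $r=n$ or $\eta_r<\xi_r$, then $\tau$ contains $\xi$ but not $\xi''$. Here $e=1$ if $\xi_r<c<a$, and $e=0$ otherwise.
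\item If $\eta_r>\xi_r$, then $\tau$ contains $\xi''$ but not $\xi$. Here $e=1$ if $\xi_{r+1}<c<\xi_r$, and $e=0$ otherwise.
\end{itemize}
Together the two cases with $e=1$ form the condition $(\mathrm C_a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Suppose that (I) holds and $h'\le n$. Then we may take $b=\xi_n$. If $a\in\xi$ or $a<\xi_n$, then $(\mathrm C_a)$ fails, and $\hV\cong R(\xi)$ by \eqref{eq:swap} or because $\cB=\emptyset$. Otherwise Lemma~\ref{lem:split} applies. So $e=1$ if $(\mathrm C_a)$ holds, and $e=0$ if it fails.

If (I) holds and $h'=n+1$, then $\cB=\emptyset$ or Lemma~\ref{lem:proj} applies. So $e=0$.

Now assume $(\mathrm C_a)$. Then $a$ lies in a hole, and $d$ is an endpoint of the other hole $h^*$. Condition (I) becomes $j>h^*$, and it forces $h'\le n$ because $c<a$. Since $\chi\not\prec\Lambda$ we have $j\ne h^*$. So (I) is equivalent to $d>b$.

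The symmetric statements hold for (II) and $(\mathrm C_b)$. If neither (I) nor (II) holds, then $\cB=\emptyset$. Therefore $e=1$ if $(\mathrm C_a)$ and $d>b$ hold, or $(\mathrm C_b)$ and $c<a$ hold. In all other cases $e=0$.
\end{proof}

\section{Multiplicities in the interlacing case}

Now let $\{i,j\}=\{h,h'\}$, so that $\chi$ is regular. Write $\tau=\tau(k,l)$ and $R=R(\xi)$. In the notation of Theorem~\ref{thm:A},
\begin{equation}\label{eq:uvs}
u=k-i,\qquad v=j+1-l,\qquad s=\max(j-i,0).
\end{equation}

\subsection{Maps between principal series of $G'$}

By Fact~\ref{fact:K}, the $K'$-types with holes $r\ne r'$ form an irreducible module $L_{r,r'}=L_{r',r}$ with infinitesimal character $\chi$. The type $\xi$ belongs to $L_{i,j}$. The module $\tau(k,l)$ has the structure
\begin{equation}\label{eq:diamond}
\begin{array}{ccc}
L_{k,l-1}&\longrightarrow&L_{k,l}\\
\downarrow&&\downarrow\\
L_{k-1,l-1}&\longrightarrow&L_{k-1,l}
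\end{array}
\end{equation}
Here an arrow means ``generates'', and a term with two equal indices is omitted. Below, index pairs that are not distinct elements of $\{1,\dots,n+1\}$ are to be ignored.

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item[(i)] There are non-zero maps from $\tau(k,l)$ to $\tau(k+1,l)$ and to $\tau(k,l-1)$.
\item[(ii)] Let $|k-l|\ge2$. Then $\Hom(\tau(k,l),\tau(k',l'))$ is one-dimensional for $(k',l')$ in $\{k,k+1\}\times\{l-1,l\}$ and for $(l,k)$. If $l=k+2$, it is also one-dimensional for $(k+1,k)$ and $(k+2,k+1)$. It is zero otherwise.
\item[(iii)] $\Hom(\tau(k,k+1),\tau(k',l'))$ is two-dimensional for $(k',l')=(k+1,k)$. It is one-dimensional for $(k,k+1)$, $(k,k-1)$, $(k+1,k-1)$, $(k+2,k)$ and $(k+2,k+1)$. It is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i): The parameters are neighbours in the Hasse diagram of $P'$. So the standard homomorphism between the corresponding generalized Verma modules is non-zero \cite[Proposition 3.7]{Le}. Its dual is the required differential operator.

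Ad (ii): The source has the simple top $L_{k,l-1}$, so the dimension is at most one. By \eqref{eq:diamond}, an image of length two is a submodule only of $\tau(k+1,l)$ or $\tau(k,l-1)$, and these maps exist by (i). A larger image forces $(k',l')=(k,l)$. The other pairs in the list are those for which $L_{k,l-1}$ lies in the socle.

Ad (iii): Apart from multiples of the identity, all maps factor through the top $L_{k-1,k}\oplus L_{k,k+1}$. The module $L_{r,r+1}$ lies in the socle of $\tau(r+1,r)$, $\tau(r+2,r)$ and $\tau(r+2,r+1)$, and of no other $\tau(k',l')$.
\end{proof}

\subsection{One boundary term: $j\ne i+1$}

If $i=n+1$ or $j=0$, then $\cB=\emptyset$ and $e=0$. Otherwise $\cB(i,j)\setminus\cB(i+1,j)$ consists of $\tau_0=\tau(i+1,j)$ alone. If $j<i$, then $\cB(i+1,j)=\emptyset$. If $j\ge i+2$, then Lemma~\ref{lem:proj} applies to $\hV(i+1,j)$. In both cases we get an exact sequence
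\begin{equation}\label{eq:ext}
0\longrightarrow R\longrightarrow\hV\longrightarrow\tau_0\longrightarrow0.
\end{equation}
Hence $e=\dim\Hom(\tau_0,\tau)$, unless $\delta=1$ and the non-zero map $R\to\tau$ does not extend to $\hV$. In that case $e$ is smaller by one.

For $\delta=1$, let $\cT$ be the deformation $\tau(c+\varepsilon,\eta,d-\varepsilon)$ over $\C[[\varepsilon]]$. Since $c\ne d$, the element $t$ acts on $\cT$ as a uniformizer. Let $\Phi:R\to\cT$ send the generator to a generator of $\cT_\xi$. As $\m\hV\subset R$, it extends to
$$\Phi:\hV\to t^{-1}\cT.$$
If $\Phi(\hV)\subset\cT$, then $R\to\tau$ extends. If not, $t\Phi$ induces a non-zero map $\tau_0\to\tau$. So only those $\tau$ with $\delta=1$ and $\Hom(\tau_0,\tau)\ne0$ need attention.

\begin{prop}\label{prop:far}
Let $j\ne i+1,i+2$. Then $e=1$ for $(k,l)\in\{i+1,i+2\}\times\{j-1,j\}$. If $j=i+3$, then also $e=1$ for $(i+2,i+1)$ and $(i+3,i+2)$. Otherwise $e=0$.
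\end{prop}

\begin{proof}
Among the modules in Lemma~\ref{lem:hom}(ii), only $\tau_0$ and $\tau(j,i+1)$ contain $L_{i,j}$. We show that the map extends for the first and not for the second. Let $\beta$ be a $K'$-type of the top $L_{i+1,j-1}$ of $\tau_0$. Then $\hV$ is generated by $R$ and its $\beta$-component.

Let $\tau=\tau_0$. Then $\xi$ lies in the socle, so $\Phi(R_\beta)\subset t\cT_\beta$. Hence $\Phi(\hV_\beta)\subset\cT_\beta$, and the map extends.

Let $\tau=\tau(j,i+1)$. We first show that $\hV_\beta$ is torsion-free. A torsion vector would make $L_{i+1,j-1}$ a subquotient of a small factor of $V$. If $j<i$, then $a$ and $b$ lie between $\xi_n$ and $\xi_1$, so $V$ has no small factor. If $j\ge i+3$, then on $L_{i+1,j-1}$ the first entry of the $K'$-types is unbounded above and the last is unbounded below. This is impossible inside a small factor.

By Lemma~\ref{lem:rank}, $R_\beta$ has rank one, and so $R_\beta=t\hV_\beta$. Thus every map $\hV\to\tau$ kills $R_\beta$. But $\tau$ contains $\beta$ and is generated by $\xi$, so the non-zero map $R\to\tau$ does not kill $R_\beta$.
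\end{proof}

\begin{prop}\label{prop:two}
Let $j=i+2$. Then $e=\dim\Hom(\tau(i+1,i+2),\tau)$ for every $\tau$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hom}(iii), the modules that need attention are
$$\tau_1=\tau(i+2,i+1),\qquad\tau_2=\tau(i+2,i),\qquad\tau(i+3,i+1),\qquad\tau_0.$$
The top of $\tau_1$ is $L_{i,i+2}$, which contains $\xi$. The module $\tau_1$ maps non-trivially to the other three, by Lemma~\ref{lem:hom}(i) and because $L_{i,i+2}$ is the socle of $\tau_0$. So it suffices to treat $\tau_1$.

Write $\Phi_1,\cT_1$ and $\Phi_2,\cT_2$ for the families attached to $\tau_1$ and $\tau_2$. The top of $\tau_0$ is $L_{i,i+1}\oplus L_{i+1,i+2}$. By symmetry it is enough to show $\Phi_1(\hV_\beta)\subset(\cT_1)_\beta$ for $\beta$ in $L_{i,i+1}$.

\emph{The case $i\ge1$.} Let $\zeta\in\m$ act on a module with infinitesimal character $\{y_r\}$ by $\prod_r(y_r-\chi_{i+1})$. It is zero on $\cT_2$ and a uniformizer on $\cT_1$. For $f\in\hV_\beta$ we have $\zeta f\in R_\beta$ and $\Phi_2(\zeta f)=0$.

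The map $\tau_1\to\tau_2$ is non-zero on both $\xi$ and $\beta$. So the reductions modulo $t$ of $\Phi_1$ and $\Phi_2$ have the same kernel on $R_\beta$. Hence $\zeta\Phi_1(f)\in t(\cT_1)_\beta$, as required.

\emph{The case $i=0$.} Take $a=\chi_1+\frac12$ and $b=\chi_2-\frac12$. Then $\hV\to\tau_0$ is restriction to $S'$, followed by the projection of $\xi$ onto one $\U(n-1)$-type $\eta_0$. The $K$-types with $\alpha_1<a$ span a non-zero torsion submodule $X\subset V$. Its image $Y\subset\tau_0$ is non-zero, because $X$ is $K$-stable.

Replace $(a,b)$ by $(a+\varepsilon,b-\varepsilon)$ with $\varepsilon\in\C$. This changes neither the compact pictures nor the restriction map, and $X$ remains stable under $\s^-$. So $Y$ is stable under the lowering operators of $\tau(\chi_1+\varepsilon,\eta_0,\chi_2-\varepsilon)$. For generic $\varepsilon$ none of their transitions vanishes. Hence $Y$ contains a $K'$-type with first entry below $\chi_2$, and therefore all $K'$-types of $L_{0,1}$.

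It follows that $\hV_\beta=R_\beta+\widehat X_\beta$. Since $\Phi_1$ kills torsion, the claim follows.
\end{proof}

\subsection{Three boundary terms: $j=i+1$}

\begin{prop}\label{prop:adj}
Let $j=i+1$. Then $e=e_1+e_2$, where $e_1$ and $e_2$ are the indicator functions of
$$(k,l)\in\{i+2,i+3\}\times\{i,i+1\}\qquad\text{and}\qquad(k,l)\in\{i+1,i+2\}\times\{i-1,i\}.$$
\end{prop}

\begin{proof}
If $i=0$, then $\cB(0,1)=\cB(1,1)$ and Theorem~\ref{thm:A}(i) applies. The case $i=n$ is symmetric. So let $0<i<n$. Then
$$\cB(i,i+1)=\{\tau(i+2,i),\ \tau(i+2,i+1),\ \tau(i+1,i)\}.$$
By Lemma~\ref{lem:shift} and its proof, $\hV$ is the sum of $U_1=\hV(i+1,i+1)$ and $U_2=\hV(i,i)$. Their intersection is $U_0=\hV(i+1,i)$. Theorem~\ref{thm:A}(i) gives $\dim\Hom(U_r,\tau)=\delta+e_r$ for $r=1,2$.

Let $J\subset\Hom(U_0,\tau)$ be the sum of the images of these two spaces under restriction. Then
$$\dim\Hom(\hV,\tau)=2\delta+e_1+e_2-\dim J,$$
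so we must show that $\dim J=\delta$. Put $T=L_{i-1,i+2}$, the top of $U_0/R=\tau(i+2,i)$.

\emph{Upper bound.} By Proposition~\ref{prop:far}, $\dim\Hom(U_0,\tau)=\delta$ unless $(k,l)\in\{i+2,i+3\}\times\{i-1,i\}$. Consider these four pairs. By Lemma~\ref{lem:split} and symmetry, $U_1$ and $U_2$ are generated by $K'$-types of $L_{i,i+1}$, $L_{i,i+2}$ and $L_{i-1,i+1}$. By \eqref{eq:diamond}, these factors do not generate $T$ in $\tau$. So every element of $J$ kills the $K'$-types of $T$. These types generate $U_0$ modulo $R$, so $J$ embeds into $\Hom(R,\tau)$.

\emph{Lower bound.} Suppose $\delta=1$ and $J=0$. Then all maps $U_1\to\tau$ factor through $U_1/U_0=\tau(i+2,i+1)$, which has the simple top $L_{i,i+2}$. So $e_1=0$, and $\tau$ contains both $L_{i,i+1}$ and $L_{i,i+2}$. This forces $l=i+2$. By symmetry $k=i$. But in $\tau(i,i+2)$ the factor $L_{i,i+2}$ generates $T$, which does not occur in $\tau(i+2,i+1)$. This is a contradiction.
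\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Rewrite the three propositions with \eqref{eq:uvs}. For $s\ge1$, note that $k\ne l$ means $u+v\ne s+1$. The non-zero values of $e$ are:
$$\begin{array}{c|l|c}
s&(u,v)\text{ with }e=1&(u,v)\text{ with }e=2\\\hline
1&(1,2),(2,1),(1,3),(3,1),(2,3),(3,2)&(2,2)\\
2&(1,1),(1,3),(3,1),(2,3),(3,2)&(2,2)\\
3&(1,1),(1,2),(2,1),(2,3),(3,2)&\\
\text{other}&(1,1),(1,2),(2,1),(2,2)&
\end{array}$$
This is the stated formula. Finally, for $j=i+2$ and $\tau=\tau(i+2,i+1)$ we have $\delta=1$ and $e=2$. This configuration exists for every $n\ge1$.
\end{proof}

\section{Higher codimension}

Let $\F=\C$, $p=n-m\ge2$ and $G'=\U(1,m+1)\times F$. Write $\mathcal H^{r,r'}$ for the harmonic polynomials of bidegree $(r,r')$ on $\C^p$, and $\mathbf1$ for the trivial representation.

\begin{corollary}\label{cor:codim}
For $\sigma\in\widehat F$ and $\tau=\tau(c,\eta,d)$,
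$$[\pi(a,\mathbf1,b):\tau\boxtimes\sigma]=\sum_{r,r'}\dim\Hom_F(\mathcal H^{r,r'},\sigma)\cdot\big[\pi\big(a-r'-\tfrac{p-1}2,\mathbf1,b+r+\tfrac{p-1}2\big):\tau\big].$$
The sum is over $r,r'\in\N$ with $a+b+r-r'=c+d+\sum_k\eta_k$. The multiplicities on the right are those of Theorem~\ref{thm:A} for $(\U(1,m+2),\U(1,m+1))$.
\end{corollary}

\begin{proof}
On the null cone, a $K$-finite vector is a finite sum of products $f_1f_2$. Here $f_1\in\mathcal H^{r,r'}$, and $f_2$ is a homogeneous function of the first $m+2$ coordinates that is polynomial in the compact picture. The bidegree of $f_2$ is
$$\big(-b-\tfrac{n+1}2-r,\ a-\tfrac{n+1}2-r'\big).$$
These $f_2$ are exactly the vectors invariant under rotation of $z$ in the principal series of $\U(1,m+2)$ on the right-hand side. The condition on $r-r'$ selects their central character. Apply Theorem~\ref{thm:C}.
\end{proof}

\begin{remark}
One case of \cite[Theorem A]{FW}, as stated in the arXiv version, needs a correction. For $(\mathrm{Sp}(1,2),\mathrm{Sp}(1,1)\times\U(1))$ a sporadic operator is listed at a single point only. By Theorem E(ii) there, the sporadic operators for $(\mathrm{Sp}(1,2),\mathrm{Sp}(1,1))$ at $(\lambda,\nu)=(-\rho+2-2i,\rho'+2i)$ form the $\mathrm{Sp}(1)$-module $\mathcal H^{i+1}(\mathbb R^3)$. Its $\U(1)$-invariants are spanned by the zonal harmonic for every $i\in\N$. The multiplicity is therefore $2$ at all of these points. Our proofs do not use this case.
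\end{remark}

\begin{thebibliography}{99}
\bibitem{Ch} K.~Y. Chan, \emph{Homological branching law for $(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$: projectivity and indecomposability}, arXiv:1905.01668.
\bibitem{Fr} J. Frahm, \emph{Symmetry breaking operators for strongly spherical reductive pairs}, arXiv:1705.06109.
\bibitem{FO} J. Frahm and B. {\O}rsted, \emph{The compact picture of symmetry breaking operators for rank one orthogonal and unitary groups}, arXiv:1404.1171.
\bibitem{FW} J. Frahm and C. Weiske, \emph{Symmetry breaking operators for real reductive groups of rank one}, arXiv:1812.00697.
\bibitem{Jo} K.~D. Johnson, \emph{Composition series and intertwining operators for the spherical principal series II}, Trans. Amer. Math. Soc. 215 (1976), 269--283.
\bibitem{JW} K.~D. Johnson and N.~R. Wallach, \emph{Composition series and intertwining operators for the spherical principal series I}, Trans. Amer. Math. Soc. 229 (1977), 137--173.
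\bibitem{Ko98} T. Kobayashi, \emph{Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups III}, Invent. Math. 131 (1998), 229--256.
\bibitem{Ko14} T. Kobayashi, \emph{Shintani functions, real spherical manifolds, and symmetry breaking operators}, Dev. Math. 37, Springer, 2014, 127--159.
\bibitem{Ko26} T. Kobayashi, \emph{Stability of branching multiplicities for orthogonal Gelfand pairs}, arXiv:2604.22262.
\bibitem{KS15} T. Kobayashi and B. Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups}, Mem. Amer. Math. Soc. 238 (2015), no. 1126.
\bibitem{KS18} T. Kobayashi and B. Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups II}, Lecture Notes in Math. 2234, Springer, 2018.
\bibitem{KS25} T. Kobayashi and B. Speh, \emph{How does the restriction of representations change under translations? A story for the general linear groups and the unitary groups}, arXiv:2502.08479.
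\bibitem{Kr} H. Kraljevi\'c, \emph{Representations of the universal covering group of the group $SU(n,1)$}, Glasnik Mat. 8(28) (1973), 23--72.
\bibitem{LL} S.~T. Lee and H.~Y. Loke, \emph{Degenerate principal series representations of $\U(p,q)$ and $\mathrm{Spin}_0(p,q)$}, Compositio Math. 132 (2002), 311--348.
\bibitem{Le} J. Lepowsky, \emph{A generalization of the Bernstein--Gelfand--Gelfand resolution}, J. Algebra 49 (1977), 496--511.
\bibitem{OV} B. {\O}rsted and J. Vargas, \emph{Restriction of square integrable representations: discrete spectrum}, Duke Math. J. 123 (2004), 609--633.
\bibitem{PV} V. P\'erez-Vald\'es, \emph{On sporadic symmetry breaking operators for principal series representations of the de Sitter and Lorentz groups}, arXiv:2506.23064.
\bibitem{Pr} D. Prasad, \emph{Homological aspects of branching laws}, arXiv:2302.03492.
\bibitem{SV} B. Speh and D.~A. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980), 227--299.
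\bibitem{Wa} N.~R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.
\end{thebibliography}

\end{document}
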